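\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Persistence or extinction in bistable equations: an isoperimetric inequality for every reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We look for the shape of a set that best protects a diffusing population from extinction when the exterior is hostile. For bistable reactions, we show that the ball is not the best set of given measure, and that it can be beaten by an arbitrarily large factor. Our main result is that, in the plane, the disc is the unique best domain of given perimeter, whatever the reaction. This follows from a new comparison principle: any positive solution of the Dirichlet problem for $\Delta u+f(u)=0$ is dominated, level by level, by a radial subsolution in the disc having the same perimeter as the convex hull of the domain. The function $f$ is only assumed to be continuous, and neither the domain nor the level sets need be convex. For the cubic bistable reaction, we also show in every dimension that the ball is optimal among sets of given mean width.
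\end{abstract}

\section{Introduction}\label{intro}

We study how the shape of a bounded Lipschitz domain $\Omega\subset\R^N$ affects the large-time behavior of the solutions of
\begin{equation}\label{para}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial u}{\partial t}=\Delta u+f(u), & t>0,\ x\in\Omega,\\[5pt]
u(t,x)=0, & t>0,\ x\in\partial\Omega,
\end{array}\right.
\end{equation}
with initial conditions ranging in $[0,1]$. Except in Theorem~\ref{thcomp}, where less is required, we assume that
\begin{equation}\label{hypf}
f:[0,1]\to\R\ \hbox{ is Lipschitz continuous},\qquad f(0)=f(1)=0.
\end{equation}
The motivating case is the bistable one,
\begin{equation}\label{bistable}
f<0\hbox{ in }(0,\theta),\quad f>0\hbox{ in }(\theta,1),\quad\int_0^1f(s)\,ds>0,
\end{equation}
for some $\theta\in(0,1)$. The standard example is
\begin{equation}\label{cubic}
f(s)=s(1-s)(s-\theta),\qquad 0<\theta<\frac12.
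\end{equation}
Problem~\eqref{para} then describes a population with a strong Allee effect in a habitat $\Omega$ with hostile surroundings.

\subsubsection*{Some notations}

We write $B_R$ for the open ball of radius $R$ centered at the origin, $\lambda$ for the Lebesgue measure, $\conv E$ for the convex hull of a set $E$, and $\Per$ for the perimeter. Domains are open and connected.

A \emph{subsolution in $\Omega$} is a continuous function $\underline u:\overline\Omega\to[0,1]$ which vanishes on $\partial\Omega$ and satisfies $\Delta\underline u+f(\underline u)\ge0$ in $\mathcal D'(\Omega)$. Its extension by $0$ is a subsolution in any larger domain. The solution of~\eqref{para} starting from the constant $1$ decreases to a solution $U_\Omega\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{ell}
\Delta U+f(U)=0\ \hbox{ in }\Omega,\qquad U=0\ \hbox{ on }\partial\Omega,
\end{equation}
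and $U_\Omega$ lies above all subsolutions. By the strong maximum principle, either $U_\Omega\equiv0$, and all solutions of~\eqref{para} go extinct, or $U_\Omega>0$ in $\Omega$. We define the class of \emph{persistence domains} and the \emph{critical radius} by
$$\PP:=\{\Omega:\ U_\Omega>0\hbox{ in }\Omega\},\qquad R_*:=\inf\{R>0:\ B_R\in\PP\}\in(0,+\infty].$$
A domain containing an element of $\PP$ belongs to $\PP$.

\subsubsection*{Some results of the literature}

For the bistable Cauchy problem in $\R^N$, small compactly supported data go extinct and large ones invade~\cite{aw}. Along monotone families of data, the transition is sharp~\cite{dm,p,z}. Sets which are not ordered by inclusion are much harder to compare. Following the study of two intervals in~\cite{grh}, Alfaro, Hamel and Roques~\cite{ahr} measured the fragmentation of a set by its distance to the balls of the same measure, and proved that the outcome is not monotone in that distance. With Du~\cite{adhr}, they then showed that the mass concentration principle associated with Schwarz symmetrization fails for bistable equations. One is left to ask whether there is any sense in which a round set is the best one under an Allee effect.

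For habitats, this is the problem of the critical patch, see~\cite{cc,mslc}. If $f(s)/s$ is decreasing, persistence is decided by the principal Dirichlet eigenvalue, and the ball is optimal for given measure by the Faber--Krahn inequality. For nonnegative nondecreasing reactions, the solutions of~\eqref{ell} can be compared with radial ones by Talenti's theorem~\cite{t1}; see~\cite{b,bm,hr} for this and for extensions under other structural conditions. Salani~\cite{s} obtained comparisons with the ball of the same mean width under concavity conditions on the equation. Symmetrization with respect to the perimeter was introduced by Talenti~\cite{t2} for the planar Monge--Amp\`ere equation.

These methods do not cover a general $f$. Under~\eqref{bistable} the state $0$ is stable in every domain, so linearization gives no information. The P\'olya--Szeg\H{o} inequality compares the global minima of the energy, but persistence may be due to a local minimum. Moreover, the superlevel sets of a solution need not be convex in a convex planar domain~\cite{hns}, even if the solution is stable~\cite{zh}.

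\subsubsection*{Main goal and outline of the paper}

We prove that in the plane the disc is optimal for every reaction, provided that sets are compared by their perimeter:
$$\Omega\in\PP\ \Longrightarrow\ \Per(\Omega)\ge\Per(\conv\Omega)\ge2\pi R_*,$$
and the last inequality is strict unless $\Omega$ is a disc. The disc also carries the largest population and the largest maximal density. The same statement with the area in place of the perimeter is false, already for~\eqref{cubic}.

Section~\ref{sec2} introduces the relevant measure of size and a geometric inequality. The results on~\eqref{para} are stated in Section~\ref{sec3}, together with a consequence for the Cauchy problem and the questions that remain open. The proofs are in Section~\ref{sec4}.

\section{The mean radius and an inequality for curves}\label{sec2}

\subsubsection*{The mean radius $\rho$}

For a non-empty bounded set $E\subset\R^N$, let $\rho(E)$ be the average over the unit sphere of the support function $e\mapsto\sup_{x\in E}x\cdot e$. This is half the mean width of $E$. It is nondecreasing for the inclusion, and
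$$\rho(B_R)=R,\qquad\rho(E)=\rho(\conv E),\qquad 2\rho(E)\le\diam E.$$
When $N=2$, Cauchy's formula and the isoperimetric inequality give
\begin{equation}\label{cauchy}
2\pi\rho(E)=\Per(\conv E),\qquad\lambda(E)\le\pi\rho(E)^2.
\end{equation}
For a planar Lipschitz domain, one also has $\Per(\conv\Omega)\le\Per(\Omega)$.

\subsubsection*{An inequality for antiperiodic curves}

We identify $\R^2$ with $\mathbb C$. Along a convex level curve, the gradient of a function turns once, so its square root changes sign. The following inequality, proved in Subsection~\ref{sec41}, will be applied to such a square root.

\begin{proposition}\label{procurve}
Let $L>0$ and let $z\in H^1((0,L);\mathbb C)$ satisfy $z(L)=-z(0)$. Let $A:=\frac12\int_0^L\mathrm{Im}(\overline\gamma\gamma')$ be the signed area enclosed by the closed curve $\gamma:=z^2$.
\begin{itemize}
\item[(i)] One has
\begin{equation}\label{curve}
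4\int_0^L|z'|^2\ge\frac{2\pi}{L}\sqrt{4\pi|A|}.
\end{equation}
\item[(ii)] For every $\eta>0$ there is $\kappa(\eta)>0$ with the following property. Assume that $z$ does not vanish and that $z^2/|z|^2$ is the outer unit normal of a convex body $K$, whose boundary has length $L$ and is parametrized counterclockwise by arclength. If
\begin{equation}\label{far}
4\pi\lambda(K)\le(1-\eta)\Per(K)^2,
\end{equation}
then~\eqref{curve} holds with its right-hand side multiplied by $1+\kappa(\eta)$.
\end{itemize}
\end{proposition}

Part~(i) can be read as a bound on the polar moment of inertia of a centrally symmetric region with given perimeter, see~\cite{ha} for inequalities of this type.

\section{Influence of the shape on the large-time behavior}\label{sec3}

We first show that the Lebesgue measure is not the right way to compare habitats.

\begin{proposition}\label{proshell}
Let $N\ge2$, let $f$ be given by~\eqref{cubic}, and assume that $\eps:=1/2-\theta\le1/64$. There is a spherical shell $S\in\PP$ such that
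$$\lambda(S)\le C_N\,\eps\,\ln(1/\eps)\,\lambda(B_{R_*}),$$
where $C_N$ depends only on $N$.
\end{proposition}

There is thus no Faber--Krahn inequality for bistable equations, not even up to a constant independent of $f$. The ball becomes optimal again if the measure is replaced by $\rho$. For the cubic reaction, this holds in every dimension and follows from a property of Brunn--Minkowski type.

\begin{proposition}\label{probm}
Let $N\ge2$. Assume~\eqref{hypf} and that, for some $\beta>0$,
\begin{equation}\label{concave}
\Gamma(z):=z^{\beta+3}f(z^{-\beta})\ \hbox{ is concave in }[1,+\infty).
\end{equation}
If $\Omega_0,\Omega_1\in\PP$ are convex, then $(1-t)\Omega_0+t\Omega_1\in\PP$ for all $t\in(0,1)$. Furthermore, $\rho(\Omega)\ge R_*$ for every $\Omega\in\PP$.
\end{proposition}

The function~\eqref{cubic} satisfies~\eqref{concave} with $\beta=2$, since then $\Gamma(z)=-\theta z^3+(1+\theta)z-1/z$. These two propositions are proved in Subsection~\ref{sec42}.

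The main result of the paper is that, in the plane, no condition on the reaction is needed. We first state it as a comparison principle.

\begin{theorem}\label{thcomp}
Let $f:\R\to\R$ be continuous, let $\Omega\subset\R^2$ be a bounded open set, and let $R:=\rho(\Omega)$. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy
$$\Delta u+f(u)\ge0\hbox{ in }\Omega,\qquad u\le0\hbox{ on }\partial\Omega,\qquad M:=\max_{\overline\Omega}u>0.$$
Then there is a Lipschitz continuous, radially symmetric and nonincreasing function $v:\overline{B_R}\to[0,M]$ such that
$$\Delta v+f(v)\ge0\hbox{ in }\mathcal D'(B_R),\qquad v=0\hbox{ on }\partial B_R,$$
and, for every $s\in(0,M]$,
\begin{equation}\label{levels}
v(x)\ge s\quad\hbox{whenever }\ |x|\le\rho(\{u\ge s\}).
\end{equation}
If $u>0$ in $\Omega$ and $\conv\Omega$ is not a disc, then $v$ can be chosen so that the distribution $\Delta v+f(v)$ is not zero.
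\end{theorem}

By~\eqref{cauchy}, property~\eqref{levels} implies the Talenti-type inequality $u^*\le v$, where $u^*$ is the Schwarz rearrangement of $\max(u,0)$. For problem~\eqref{para} we obtain the following.

\begin{theorem}\label{thmain}
Let $N=2$ and let $f$ be any function satisfying~\eqref{hypf}. Let $\Omega\in\PP$ and $B:=B_{\rho(\Omega)}$. Then $B\in\PP$ and
\begin{equation}\label{distrib}
\lambda(\{U_\Omega\ge s\})\le\lambda(\{U_B\ge s\})\quad\hbox{for all }s>0.
\end{equation}
If $\Omega$ is not a disc, then
\begin{equation}\label{strict}
\rho(\Omega)>R_*,\qquad\int_\Omega U_\Omega<\int_BU_B,\qquad\max U_\Omega<\max U_B.
\end{equation}
In particular, if $\Omega$ is a bounded Lipschitz domain other than a disc and if $\Per(\Omega)\le2\pi R_*$ or $\diam\Omega\le2R_*$, then all solutions of~\eqref{para} go extinct.
\end{theorem}

Theorem~\ref{thmain} applies to bistable, ignition, monostable and multistable reactions alike. It also bears on the Cauchy problem in the whole plane. There, the classical way to guarantee invasion is to place below the initial condition a compactly supported datum whose solution increases in time~\cite{aw}, such as the critical bubbles of~\cite{bt}. Among these data, a radial one has the smallest support in the sense of the perimeter.

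\begin{corollary}\label{cor}
Assume~\eqref{hypf}--\eqref{bistable}. Consider the nonzero continuous compactly supported functions $u_0:\R^2\to[0,1]$ for which the solution of $\partial_tu=\Delta u+f(u)$ in $\R^2$ starting from $u_0$ is nondecreasing in $t$. The minimum of $\Per(\conv(\mathrm{supp}\,u_0))$ over these functions is $2\pi R_*$, and it is reached only when this convex hull is a disc.
\end{corollary}

Let us describe the proof of Theorem~\ref{thcomp}. For a radial decreasing solution, let $\varrho(s)$ be the radius of the circle $\{u=s\}$ and let $W(s)$ be the value of $|\nabla u|$ on it. The equation reads
\begin{equation}\label{system}
-\varrho'=\frac1W,\qquad\Big(\frac{W^2}{2}\Big)'+f=\frac W\varrho.
\end{equation}
For a general solution we take $\varrho(s)=\rho(\{u\ge s\})$. For $W(s)$ we take the \emph{quadratic} mean, over all directions, of $|\nabla u|$ at the point of $\{u\ge s\}$ which is extreme in that direction. As in the Alexandrov--Bakelman--Pucci method, only the contact points with the convex hull are used. With this mean the term $f(s)$ is left unchanged by the averaging, which is why no assumption on $f$ is needed. Both equalities in~\eqref{system} then become inequalities ``$\ge$'', the first by Jensen's inequality and the second by Proposition~\ref{procurve}. They are enough to rebuild a radial subsolution. The details are in Subsection~\ref{sec43}, and Theorem~\ref{thmain} and Corollary~\ref{cor} are deduced in Subsection~\ref{sec44}.

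Three questions are not settled here. We do not know whether Theorem~\ref{thcomp} holds in dimensions $N\ge3$, nor whether the area can replace the perimeter for simply connected planar domains. Lastly, our results concern habitats and time-increasing solutions. They do not tell whether the disc has the least perimeter among the sets whose indicator function leads to invasion in $\R^2$, which is the setting of~\cite{ahr}.

\section{Proofs of the main results}\label{sec4}

\subsection{Antiperiodic curves: proof of Proposition~\ref{procurve}}\label{sec41}

By scaling, we may assume that $L=2\pi$ and $\|z'\|_2=1$, where $\|\cdot\|_2$ is the norm of $L^2(0,2\pi)$. Expanding $z$ in the basis $(e^{i(k+1/2)\sigma})_{k\in\mathbb Z}$ gives Wirtinger's inequality $\|z\|_2\le2\|z'\|_2=2$. We apply to $\gamma$ the isoperimetric inequality for closed, not necessarily simple, curves. With the Cauchy--Schwarz inequality, this yields
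\begin{equation}\label{chain}
\sqrt{4\pi|A|}\le\int_0^{2\pi}|\gamma'|=2\int_0^{2\pi}|z||z'|\le2\|z\|_2\le4,
\end{equation}
which is~(i).

If~(ii) fails for some $\eta$, there are normalized functions $z_n$, associated with convex bodies $K_n$ of perimeter $2\pi$ and area at most $(1-\eta)\pi$, for which all terms in~\eqref{chain} tend to $4$. Let $\widetilde z_n$ be the part of $z_n$ orthogonal to $e^{\pm i\sigma/2}$. Then
$$\frac89\,\|\widetilde z_n'\|_2^2\le\|z_n'\|_2^2-\frac14\|z_n\|_2^2\to0.$$
Up to a subsequence, $z_n$ thus converges in $H^1$, and uniformly, to a nonzero function $z=ae^{i\sigma/2}+be^{-i\sigma/2}$. Equality holds in the Cauchy--Schwarz inequality for $z$, so $|z|=2|z'|$. This means that $|a+be^{-i\sigma}|=|a-be^{-i\sigma}|$ for all $\sigma$, whence $ab=0$. The normals $z_n^2/|z_n|^2$ therefore converge uniformly to $e^{\pm i(\sigma-\sigma_0)}$ for some $\sigma_0$. Up to translations, the curves $\partial K_n$ converge in $C^1$ to a unit circle, and $\lambda(K_n)\to\pi$. This is a contradiction.\qed

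\subsection{Measure vs.\ mean radius: proofs of Propositions~\ref{proshell} and~\ref{probm}}\label{sec42}

\begin{proof}[Proof of Proposition~\ref{proshell}]
Set $T(s):=s^2/2-s^3/3$ and
$$F(s):=\int_0^sf=-\frac{s^2(1-s)^2}{4}+\eps T(s).$$
Then $F\le\eps/6$ in $[0,1]$ and $F(s)\le-s^2/128$ in $[0,3/4]$.

We first bound $R_*$ from below. Let $B_R\in\PP$. By maximality, $U_{B_R}(x)=U(|x|)$ is radial. The function $U'^2/2+F(U)$ has derivative $-(N-1)U'^2/r$ and is nonnegative at $r=R$, hence in $[0,R]$. It follows that $U(0)>3/4$, and that $|U'|\ge U/8$ wherever $U\le3/4$. Therefore
$$\frac\eps6\ge F(U(0))\ge\frac{N-1}{R}\int_0^RU'^2\,dr\ge\frac{N-1}{R}\int_0^{3/4}\frac s8\,ds,$$
and $R_*\ge(N-1)/(5\eps)$.

To construct the shell, define
$$P(s):=\frac{s^2(1-s)^2}{4}-\frac\eps2T(s)+\eps^2(1+s).$$
One has $P(s)\ge\eps^2+s^2/128$ in $[0,3/4]$ and $P(1)<0$. Let $m\in(3/4,1)$ be the first zero of $P$. Since $T(m)\ge9/64$, we get $(1-m)^2\ge\eps/8$. In $[3/4,m]$,
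$$P'(s)\le-\frac3{16}(1-s)+\eps^2\le-\frac{1-s}{8},\quad\hbox{hence}\quad P(s)\ge\frac{(1-s)^2-(1-m)^2}{16}.$$
These lower bounds on $P$ give $\ell:=\int_0^m(2P)^{-1/2}\le C\ln(1/\eps)$, with an absolute constant $C$.

Let $\psi$ solve $\psi''=P'(\psi)$ with $\psi(0)=0$ and $\psi'(0)=\sqrt2\,\eps$. Then $\psi'^2=2P(\psi)$, $0<\psi\le m$ in $(0,2\ell)$, and $\psi(2\ell)=0$. In this interval $|\psi'|\le\psi(1-\psi)+2\eps$, and so
$$\psi''+f(\psi)=\frac\eps2\,\psi(1-\psi)+\eps^2\ge\frac\eps2\,|\psi'|.$$
With $r_0:=2(N-1)/\eps$, the function $\psi(|x|-r_0)$ is thus a positive subsolution in the shell $S:=\{r_0<|x|<r_0+2\ell\}$. Hence $S\in\PP$, and $\lambda(S)\le C_N\eps^{1-N}\ln(1/\eps)$. The lower bound on $R_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{probm}]
We adapt the convex envelope method of~\cite{all,s}. Condition~\eqref{concave} is of Kennington's type~\cite{k}, and negative powers of solutions were used in~\cite{lv}.

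Set $t_0:=1-t$, $t_1:=t$ and $\Omega_t:=t_0\Omega_0+t_1\Omega_1$, and extend $U_i:=U_{\Omega_i}$ by $0$ to $\R^N$. The mean $\mathcal M(a,b):=(t_0a^{-1/\beta}+t_1b^{-1/\beta})^{-\beta}$, extended by $0$ when $ab=0$, is continuous in $[0,1]^2$. Hence
$$\underline u(x):=\max\big\{\mathcal M(U_0(x_0),U_1(x_1)):\ t_0x_0+t_1x_1=x\big\}$$
is continuous, ranges in $[0,1]$, and is positive exactly in $\Omega_t$.

For a $C^2$ function $Z\ge1$, the inequality $\Delta(Z^{-\beta})+f(Z^{-\beta})\ge0$ is equivalent to
\begin{equation}\label{eqZ}
Z^2\Delta Z\le(\beta+1)Z|\nabla Z|^2+\Gamma(Z)/\beta.
\end{equation}
The functions $Z_i:=U_i^{-1/\beta}$ satisfy~\eqref{eqZ} with equality. Fix $x\in\Omega_t$ and an optimal pair $(x_0,x_1)\in\Omega_0\times\Omega_1$. Then $\nabla Z_0(x_0)=\nabla Z_1(x_1)=:q$. With $z_i:=Z_i(x_i)$ and $z:=t_0z_0+t_1z_1$, define, for small $y$,
$$\zeta(x+y):=\sum_{i=0,1}t_i\,Z_i\Big(x_i+\frac{z_i}{z}\,y\Big).$$
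Then $\zeta^{-\beta}\le\underline u$ near $x$, with equality at $x$. Moreover $\zeta(x)=z$, $\nabla\zeta(x)=q$ and, by~\eqref{concave},
$$z^2\Delta\zeta(x)=\sum_{i=0,1}t_iz_i^2\Delta Z_i(x_i)\le(\beta+1)z|q|^2+\Gamma(z)/\beta.$$
So $\underline u$ is touched from below at each $x\in\Omega_t$ by a $C^2$ function whose Laplacian at $x$ is at least $-f(\underline u(x))$. Therefore $\Delta\underline u+f(\underline u)\ge0$ in the viscosity sense, hence in $\mathcal D'(\Omega_t)$, and $\Omega_t\in\PP$.

Now let $\Omega\in\PP$. Then $\conv\Omega\in\PP$, and by induction every Minkowski average of finitely many rotated copies of $\conv\Omega$ belongs to $\PP$. By Hadwiger's theorem~\cite[Section~3.3]{sch}, some sequence of such averages converges in the Hausdorff distance to a ball of radius $\rho(\Omega)$. Thus $B_R\in\PP$ for all $R>\rho(\Omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thcomp}}\label{sec43}

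We first derive the two differential inequalities for a polynomial, whose level sets have a finite structure. We then build a radial subsolution from these inequalities, and conclude by approximation.

In the next two lemmas, $g:\R\to\R$ is continuous, $G$ is a primitive of $g$, $Q\subset\R^2$ is a finite union of closed squares, and $p$ is a polynomial such that, for some $a\in\R$,
\begin{equation}\label{hypp}
\Delta p+g(p)\ge0\hbox{ in }Q,\qquad p<a\hbox{ on }\partial Q,\qquad b:=\max_Qp>a.
\end{equation}
The inequality at a maximum point gives $g(b)\ge0$. For $s\in(a,b)$, set
$$A_s:=\{x\in Q:\ p(x)\ge s\},\qquad K_s:=\conv A_s,\qquad\varrho(s):=\rho(K_s)>0.$$
We also fix $\eta>0$ and a possibly empty interval $J\subset(a,b)$ such that $K_s$ satisfies~\eqref{far} for all $s\in J$. We set $k(s):=\kappa(\eta)$ for $s\in J$, and $k(s):=0$ otherwise.

\begin{lemma}\label{lemW}
There are a finite set $\Sigma\subset(a,b)$ and a function $W:(a,b)\setminus\Sigma\to(0,+\infty)$ such that $W^2/2+G$ is nondecreasing, $W(s)\to0$ as $s\to b$, and
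\begin{align}
&\varrho(s)-\varrho(t)\ge\int_s^t\frac{d\tau}{W(\tau)}\quad\hbox{for all }a<s<t<b,\label{radius}\\
&\Big(\frac{W^2}{2}\Big)'+g\ge(1+k)\,\frac W\varrho\quad\hbox{almost everywhere in }(a,b).\label{friction}
\end{align}
\end{lemma}

\begin{proof}
Write $e=e(\varphi):=(\cos\varphi,\sin\varphi)$, $e^\perp:=(-\sin\varphi,\cos\varphi)$ and
$$h(s,\varphi):=\max_{x\in A_s}x\cdot e(\varphi).$$
A point $x$ achieving this maximum is called a contact point. It is interior to $Q$, so $p(x)=s$ and $\nabla p(x)=-|\nabla p(x)|\,e$.

\medskip
\noindent\emph{Step 1: structure of the convex hulls.} By the Tarski--Seidenberg theorem, $h$ is a semialgebraic function of $(s,\tan(\varphi/2))$. We use the $C^3$ cell decomposition theorem~\cite[Chapter~7]{vdd}. It gives a finite set $\Sigma\subset(a,b)$ and, on each component $I$ of $(a,b)\setminus\Sigma$, finitely many $C^3$ functions
$$\varphi_1<\dots<\varphi_m<\varphi_{m+1}=\varphi_1+2\pi,$$
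with $e(\varphi_j)$ semialgebraic, such that $h$ is $C^3$ in each strip $\{s\in I,\ \varphi_j(s)<\varphi<\varphi_{j+1}(s)\}$. We add to $\Sigma$ the finitely many critical values of $p$ in $(a,b)$. In the strips, the contact point is unique and equal to
$$X(s,\varphi):=h\,e+h_\varphi\,e^\perp.$$
We set $w(s,\varphi):=|\nabla p(X(s,\varphi))|$, which is positive and bounded.

The face of $K_s$ with normal $e(\varphi_j(s))$ is a segment $[X_j^-(s),X_j^+(s)]$, where
$$X_j^+-X_j^-=\ell_j\,e^\perp(\varphi_j),\qquad\ell_j\ge0.$$
Its endpoints are extreme points of $K_s$, hence contact points. They are semialgebraic functions of $s$, so they are $C^1$ after enlarging $\Sigma$. Set $w_j^\pm:=|\nabla p(X_j^\pm)|>0$. For $s\in I$, we claim that
\begin{equation}\label{sides}
X(t,\varphi)\to X_j^\pm(s)\quad\hbox{as }(t,\varphi)\to(s,\varphi_j(s))\hbox{ with }\pm(\varphi-\varphi_j(t))>0.
\end{equation}
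Indeed, the vector $D:=X(t,\varphi)-X_j^\pm(t)$ satisfies $D\cdot e(\varphi)\ge0\ge D\cdot e(\varphi_j(t))$, and this implies $\pm D\cdot e^\perp(\varphi_j(t))\ge0$. Any limit point $Y\in A_s$ of $X(t,\varphi)$ thus lies in the face and satisfies $\pm(Y-X_j^\pm(s))\cdot e^\perp(\varphi_j(s))\ge0$. Hence $Y=X_j^\pm(s)$.

\medskip
\noindent\emph{Step 2: the equation in the strips.} This computation with support functions is classical, see~\cite{ls}. Differentiating $p(X)=s$ with respect to $s$ gives $h_s=-1/w$. With $r:=h+h_{\varphi\varphi}\ge0$, we then have
$$X_\varphi=r\,e^\perp,\qquad X_s=-\frac ew+\frac{w_\varphi}{w^2}\,e^\perp.$$
Let $(H_{ij})$ be the Hessian matrix of $p$ at $X$ in the basis $(e,e^\perp)$. Differentiating $\nabla p(X)=-w\,e$ with respect to $\varphi$ and to $s$ gives
$$rH_{12}=-w_\varphi,\qquad rH_{22}=-w,\qquad-\frac{H_{11}}{w}+\frac{w_\varphi}{w^2}H_{12}=-w_s.$$
In particular $r>0$, and $\Delta p(X)=ww_s-(w+w_\varphi^2/w)/r$. By~\eqref{hypp}, the function $\Psi(s,\varphi):=w^2/2+G(s)$ satisfies
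\begin{equation}\label{Psi}
\Psi_s\ge\frac1r\Big(w+\frac{w_\varphi^2}{w}\Big)>0\quad\hbox{in the strips.}
\end{equation}

\medskip
\noindent\emph{Step 3: monotonicity in a fixed direction.} By semialgebraicity, for all but finitely many angles $\varphi$, the point $(s,\varphi)$ lies in a strip for all but finitely many $s\in(a,b)$. Fix such an angle and omit it from the notation. Let $s$ be one of the exceptional levels. By~\eqref{Psi}, the one-sided limits $w(s^\pm)$ exist.

We claim that $w(s^+)\ge w(s^-)$. We may assume that $w(s^-)>0$. Let $Y$ be a limit point of $X(t)$ as $t\uparrow s$. Then $p(Y)=s$, $Y\cdot e\ge h(s)$ and $\nabla p(Y)=-w(s^-)\,e$. Using the points $Y-\tau e$ with small $\tau>0$, we get
$$h(t)\ge h(s)-\frac{t-s}{w(s^-)}+o(t-s)\quad\hbox{as }t\downarrow s.$$
On the other hand, $h$ is nonincreasing, so $h(t)\le h(s)-\int_s^td\tau/w(\tau)$. The claim follows. Hence $\Psi(\cdot,\varphi)$ is nondecreasing on its whole set of definition.

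We now define
$$W(s):=\Big(\frac1{2\pi}\int_0^{2\pi}w(s,\varphi)^2\,d\varphi\Big)^{1/2},\qquad s\in(a,b)\setminus\Sigma.$$
The function $W^2/2+G$ is the average of $\Psi$, so it is nondecreasing. As $s\to b$, the sets $A_s$ shrink to the set of maximum points of $p$, where $\nabla p=0$. Thus $W(s)\to0$. Since $\varrho$ is the average of $h$, Jensen's inequality gives
$$\varrho(s)-\varrho(t)\ge\int_s^t\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{w(\tau,\varphi)}\,d\tau\ge\int_s^t\frac{d\tau}{W(\tau)},$$
which is~\eqref{radius}.

\medskip
\noindent\emph{Step 4: the contribution of the faces.} Fix $s\notin\Sigma$ at which the monotone function $W^2/2+G$ is differentiable. From $p(X_j^\pm(s))=s$ we get $(X_j^\pm)'\cdot e(\varphi_j)=-1/w_j^\pm$. Differentiating $(X_j^+-X_j^-)\cdot e(\varphi_j)=0$ then gives
\begin{equation}\label{turn}
\ell_j\,\varphi_j'=\frac1{w_j^+}-\frac1{w_j^-}.
\end{equation}
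We let $t\downarrow s$ in
$$\int_0^{2\pi}\frac{\Psi(t,\varphi)-\Psi(s,\varphi)}{t-s}\,d\varphi,$$
whose integrand is nonnegative almost everywhere by Step~3. By~\eqref{sides}, the integral over the angles between $\varphi_j(s)$ and $\varphi_j(t)$ tends to
$$c_j:=\frac{(w_j^-)^2-(w_j^+)^2}{2}\,\varphi_j'.$$
If $\ell_j=0$, then $w_j^+=w_j^-$ and $c_j=0$. If $\ell_j>0$, then~\eqref{turn} and the arithmetic-geometric mean inequality give
$$c_j=\frac{(w_j^+-w_j^-)^2\,(w_j^++w_j^-)}{2\,\ell_j\,w_j^+w_j^-}\ge\frac4{\ell_j}\Big(\sqrt{w_j^+}-\sqrt{w_j^-}\Big)^2.$$
For the remaining angles we use Fatou's lemma and~\eqref{Psi}. Altogether, at the level $s$,
\begin{equation}\label{total}
2\pi\Big[\Big(\frac{W^2}{2}\Big)'+g\Big]\ge\int_0^{2\pi}\Big(w+\frac{w_\varphi^2}{w}\Big)\frac{d\varphi}{r}+\sum_{j:\,\ell_j>0}\frac4{\ell_j}\Big(\sqrt{w_j^+}-\sqrt{w_j^-}\Big)^2.
\end{equation}

\medskip
\noindent\emph{Step 5: the square root of the gradient.} The curve $\partial K_s$ has length $L=2\pi\varrho(s)$, and it has no corner because $r>0$ in the strips. Parametrize it counterclockwise by arclength $\sigma\in[0,L]$. Its normal angle $\varphi(\sigma)$ is continuous and increases by $2\pi$. It is constant on the faces, and $d\sigma=r\,d\varphi$ on the arcs between them.

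Let $\mu:=\sqrt w$ on these arcs, and let $\mu$ be affine in $\sigma$ on each face, going from $(w_j^-)^{1/2}$ to $(w_j^+)^{1/2}$. Set
$$z(\sigma):=\mu(\sigma)\,e^{i\varphi(\sigma)/2}.$$
This function is continuous by~\eqref{sides} and is $C^1$ outside a finite set. It does not vanish, and $z(L)=-z(0)$. Since $|z'|^2=\mu'^2+\mu^2\varphi'^2/4$, the right-hand side of~\eqref{total} is exactly $4\int_0^L|z'|^2$. In particular $z\in H^1$. The outer normal of $K_s$ is $z^2/|z|^2$, and the signed area enclosed by $z^2$ is
$$\frac12\int_0^L\mu^4\varphi'\,d\sigma=\frac12\int_0^{2\pi}w^2\,d\varphi=\pi W(s)^2.$$
By Proposition~\ref{procurve}, $4\int_0^L|z'|^2\ge(1+k(s))\,2\pi W(s)/\varrho(s)$. This proves~\eqref{friction}.
\end{proof}

\begin{lemma}\label{lemv}
Let $R\ge\rho(Q)$. There is a radially symmetric nonincreasing function $v:\overline{B_R}\to[a,b]$, with Lipschitz constant at most $(2\int_a^b|g|)^{1/2}$, such that $v=a$ on $\partial B_R$, $v\ge s$ in $\overline{B_{\varrho(s)}}$ for all $s\in(a,b)$, and
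\begin{equation}\label{eqv}
\Delta v+g(v)\ge k(v)\,\frac{|\nabla v|}{|x|}\quad\hbox{in }\mathcal D'(B_R).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be given by Lemma~\ref{lemW}. Since $W^2/2+G$ is nondecreasing and tends to $G(b)$, we have $W^2\le2\int_a^b|g|$. By~\eqref{radius} and $\varrho\le R$, the function
$$\xi(s):=R-\int_a^s\frac{d\tau}{W(\tau)}$$
is absolutely continuous and decreasing in $[a,b]$, and $\xi\ge\varrho$ in $(a,b)$. Let $V:[\xi(b),R]\to[a,b]$ be its inverse, extended by $V=b$ in $[0,\xi(b)]$, and set $v(x):=V(|x|)$. All the claims except~\eqref{eqv} are then clear.

For $\delta>0$, let $W_\delta:=(W^2+\delta^2)^{1/2}$. The function $s\mapsto W_\delta(s)+s\,\delta^{-1}\max_{[a,b]}|g|$ is nondecreasing. Each increment of $W_\delta$ is therefore at least the integral of its pointwise derivative. By~\eqref{friction} and $\varrho\le\xi$, this derivative is at least $((1+k)W/\xi-g)/W_\delta$. We let $\delta\to0$, using the integrability of $1/W$, and obtain
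\begin{equation}\label{incr}
W(t)-W(s)\ge\int_s^t\Big(\frac{1+k}{\xi}-\frac gW\Big)d\tau\quad\hbox{for all }s<t\hbox{ in }(a,b)\setminus\Sigma.
\end{equation}
Define $q(r):=-W(V(r))$ for $r\in(\xi(b),R)\setminus\xi(\Sigma)$, and $q(r):=0$ for $0<r\le\xi(b)$. Then $V'=q$ almost everywhere. After the change of variable $r=\xi(\tau)$, inequality~\eqref{incr} reads
$$q(r_2)-q(r_1)\ge\int_{r_1}^{r_2}\Big((1+k(V))\,\frac{|q|}{r}-g(V)\Big)dr$$
for $\xi(b)<r_1<r_2<R$ outside a finite set. Since $W(b^-)=0$ and $g(b)\ge0$, this extends to $0<r_1<r_2<R$. Hence
$$V''+\frac{V'}r+g(V)\ge k(V)\,\frac{|V'|}{r}\quad\hbox{in }\mathcal D'(0,R),$$
which is~\eqref{eqv} in $B_R\setminus\{0\}$. As $v$ is Lipschitz continuous, cutting off a test function in $B_\delta$ produces an error $O(\delta)$. So~\eqref{eqv} holds in $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcomp}]
Let $0<\eps<M/4$. Choose a finite union $Q\subset\Omega$ of closed squares whose interior contains the compact set $\{u\ge\eps\}$. Since $u$ can be approximated by polynomials in $C^2(Q)$ and $f$ is continuous, there is a polynomial $p$ such that
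$$|p-u|\le\eps\quad\hbox{and}\quad\Delta p+f(p)+\eps\ge0\quad\hbox{in }Q.$$
Then~\eqref{hypp} holds with $g=f+\eps$, $a=2\eps$ and $|b-M|\le\eps$. Let $v_\eps$ be given by Lemma~\ref{lemv} with $R=\rho(\Omega)$, and for now with $J=\emptyset$.

The functions $v_\eps$ are uniformly bounded and uniformly Lipschitz continuous. Along a sequence $\eps\to0$, they converge uniformly to a radial nonincreasing Lipschitz function $v:\overline{B_R}\to[0,M]$. This function vanishes on $\partial B_R$ and satisfies $\Delta v+f(v)\ge0$ in $\mathcal D'(B_R)$. If $0<s<M$ and $3\eps<s$, then $s-\eps\in(a,b)$ and $\{u\ge s\}\subset A_{s-\eps}$. Hence $v_\eps(x)\ge s-\eps$ for $|x|\le\rho(\{u\ge s\})$. This gives~\eqref{levels} for $s<M$, and then for $s=M$ by letting $s\uparrow M$.

Assume finally that $u>0$ in $\Omega$ and that $\conv\Omega$ is not a disc. Then $\lambda(\conv\Omega)<\pi R^2$, while $\rho(\{u\ge s\})\to R$ as $s\to0$. So there are $s_0\in(0,M)$ and $\eta>0$ such that~\eqref{far} holds for every convex body $K$ with $\{u\ge s_0\}\subset K\subset\conv\Omega$. For $\eps<s_0/16$ we can then carry out the above construction with $J=(s_0/4,s_0/2)$.

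The right-hand side of~\eqref{eqv} now has integral $2\pi\kappa(\eta)\,s_0/4$. It is supported in $\{v_\eps\ge s_0/4\}$, and by the uniform Lipschitz bound this set lies in a disc $B_{R'}$ with $R'<R$ independent of $\eps$. We test~\eqref{eqv} against a nonnegative $\chi\in C^\infty_c(B_R)$ equal to $1$ in $B_{R'}$. In the limit,
$$\langle\Delta v+f(v),\chi\rangle\ge\frac{\pi\,\kappa(\eta)\,s_0}{2}>0,$$
which completes the proof.
\end{proof}

\subsection{Optimality of the disc: proofs of Theorem~\ref{thmain} and Corollary~\ref{cor}}\label{sec44}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Extend $f$ by $0$ outside $[0,1]$ and apply Theorem~\ref{thcomp} to $U_\Omega$. The resulting function $v$ is a nonzero subsolution in $B$. Hence $v\le U_B$ and $B\in\PP$. Inequality~\eqref{distrib} follows from~\eqref{levels} and~\eqref{cauchy}.

Assume that $\Omega$ is not a disc. There is then a subsolution $v$ in $B$ which is not a solution, and such that
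$$\lambda(\{v\ge s\})\ge\lambda(\{U_\Omega\ge s\})\quad\hbox{for all }s>0.$$
If $\conv\Omega$ is not a disc, it is given by Theorem~\ref{thcomp}. Otherwise $\Omega\subsetneq B$ after a translation, and we take for $v$ the extension of $U_\Omega$ by $0$. This function vanishes somewhere in $B$, so it is not a solution, by the strong maximum principle.

Let $\Lambda-1$ be a Lipschitz constant of $f$, and let $v_1\in C^1(\overline B)$ solve
$$-\Delta v_1+\Lambda v_1=f(v)+\Lambda v\ \hbox{ in }B,\qquad v_1=0\ \hbox{ on }\partial B.$$
The maximum principle gives $v\le v_1\le1$. Moreover $(-\Delta+\Lambda)(v_1-v)=\Delta v+f(v)$ is nonnegative and not zero. By the strong maximum principle and Hopf's lemma, $v_1-v\ge c\,d$ in $B$, where $c>0$ and $d$ is the distance to $\partial B$. It follows that
$$\Delta v_1+f(v_1)=\Lambda(v_1-v)+f(v_1)-f(v)\ge v_1-v\ge c\,d.$$
Thus $v<v_1\le U_B$ in $B$, which gives the last two inequalities in~\eqref{strict}.

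Lastly, $|f(v_1)|\le C\,d$ for some constant $C$, because $f(0)=0$. Therefore $\Delta v_1+\nu^2f(v_1)\ge0$ in $B$ for some $\nu<1$ close to $1$. Then $v_1(\cdot/\nu)$ is a nonzero subsolution in $\nu B$, and $R_*\le\nu\rho(\Omega)<\rho(\Omega)$. The final statement follows from $2\pi\rho(\Omega)\le\Per(\Omega)$ and $2\rho(\Omega)\le\diam\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the solution is nondecreasing in $t$, then $\Delta u_0+f(u_0)\ge0$ in $\mathcal D'(\R^2)$. So $u_0$ is a nonzero subsolution in the interior $\Omega$ of $\conv(\mathrm{supp}\,u_0)$, and $\Omega\in\PP$. By Theorem~\ref{thmain}, $\Per(\Omega)\ge2\pi R_*$, with strict inequality unless $\Omega$ is a disc.

Under~\eqref{bistable}, the minimum of the energy in a large disc is negative, so $R_*<+\infty$. For $R>R_*$, the equation at a maximum point gives $\max U_{B_R}\ge\theta$. Letting $R\downarrow R_*$ and using elliptic estimates, we get $B_{R_*}\in\PP$. The extension of $U_{B_{R_*}}$ by $0$ is a subsolution in the plane. The solution starting from it is nondecreasing in $t$, and this datum achieves the minimum.
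\end{proof}

\end{document}
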